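\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathfrak p}
\newcommand{\f}{\mathfrak f}
\newcommand{\val}{\mathsf v}
\renewcommand{\O}{\mathcal O}

\begin{document}

\title[A Short Proof of the Characterization of Transfer Krull Orders]{A Short Proof of the Characterization of Transfer Krull Orders in Dedekind Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rago determined, under mild hypotheses, which orders in a Dedekind domain with torsion class group are transfer Krull. We give a short proof of his theorem, which also shows that the class group need not be torsion. The key observation is that a transfer homomorphism from the order to a Krull monoid, once extended to the Dedekind domain, sends every atom with at most three prime ideal factors to an atom.
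\end{abstract}

\maketitle

\section{Introduction}

In a Krull monoid, the failure of unique factorization is governed by the class group and by the distribution of prime divisors among the classes. This is made precise by a transfer homomorphism to a monoid of zero-sum sequences, which preserves sets of lengths (\cite{Ge-HK06a}). The same benefit is available for any monoid that has a transfer homomorphism to a Krull monoid. Such monoids are called transfer Krull. Smertnig's work on maximal orders in central simple algebras \cite{Sm13a} prompted their study, and \cite{Ge-Zh20a} surveys the known examples.

A proper order in a Dedekind domain is never Krull, but it may be transfer Krull. Half-factorial orders are examples, and in number fields these were characterized by Rago \cite{Ra-23}. Bashir and Reinhart \cite{Ba-Re22a} described the transfer Krull monoids whose root closure is half-factorial, and showed that the problem is more delicate if the root closure is only Krull. For orders in Dedekind domains with torsion class group, the following characterization is the main result of Rago's paper \cite{Ra-24}. We give a shorter proof of it, in which the torsion hypothesis plays no role.

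\begin{theorem}\label{thm}
Let $\O$ be an order in a Dedekind domain $R$ whose conductor $\f$ has finite index in $R$, and consider the following conditions.
\begin{itemize}
\item[(a)] $\O\cdot R^\times=R$.
\item[(b)] For every $\p\in\spec(\O)$, each atom $u$ of $\O_\p$ satisfies $\val_\p(u)=1$.
\item[(b$'$)] For every $\p\in\spec(\O)$, each atom $u$ of $\O_\p$ satisfies $\val_\p(u)\in\{1,2\}$, and $\val_\p(u)=1$ in case the prime ideal of $R$ above $\p$ is principal.
\end{itemize}
\begin{enumerate}
\item If $|\Cl(R)|\neq 2$ and each class of $\Cl(R)$ contains a prime ideal coprime to $\f$, then $\O$ is transfer Krull precisely when \textup{(a)} and \textup{(b)} hold. In that case $\O^\bullet\hookrightarrow R^\bullet$ is a transfer homomorphism, and $\O^\bullet$ has a transfer homomorphism to the monoid $\mathcal B(\Cl(R))$ of zero-sum sequences over $\Cl(R)$.
\item If $|\Cl(R)|=2$ and each class of $\Pic(\O)$ contains a prime ideal coprime to $\f$, then $\O$ is transfer Krull precisely when \textup{(a)} and \textup{(b$'$)} hold.
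\end{enumerate}
\end{theorem}

Condition (a) forces a single prime ideal of $R$ to lie over each $\p$ (Lemma \ref{conda}), and $\val_\p$ denotes its valuation.

The longest part of the proof in \cite{Ra-24} is the isomorphism $\Pic(\O)\simeq\Cl(R)$. It is obtained by showing that elements coprime to $\f$ which become associated in a Krull overmonoid have the same sequence of ideal classes. This requires a study of absolutely irreducible elements with many case distinctions (\cite[Lemmas 5--8 and Proposition 9]{Ra-24}). We avoid it altogether. An abelian group is determined by the relations of length at most three among its elements, so it suffices to control atoms of $R$ with at most three prime ideal factors, and for these a counting argument is enough (Lemma \ref{atoms}). The two factorization rules that result (Lemma \ref{split}) give both the Picard group and the valuations of the local atoms. We also prove at the outset that $\O\subseteq R$ is a root extension, without using finitely primary monoids, and we obtain the converse implications by regrouping invertible ideals.

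Several ingredients are taken from \cite{Ra-24}: the inclusion of the atoms of $\O$ among those of $R$ (Lemma 4 there), the length argument for powers of a product of two prime ideals (Lemma 6), the multiplication of an atom by one with the opposite classes (Proposition 9), the final contradiction in our Proposition \ref{root} (Proposition 10), and the method of testing a local atom against a suitable principal ideal (Proposition 11 and the proof of the main theorem). Comparing factorizations of this kind goes back to Carlitz \cite{Ca60}. The weight defined in Section 2 is the one used in the classical bound for the elasticity of a ring of integers (\cite{Va90, Na95}). No result of \cite{Ra-24} is assumed.

Section 2 fixes notation and lists the textbook facts that we need. Section 3 compares the atoms of a transfer Krull order with those of $R$. Section 4 treats the Picard group and the localizations, and ends with the proof of Theorem \ref{thm}.

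\section{Notation and Preliminaries}

\subsection{Monoids and factorization theory}

Our reference is \cite{Ge-HK06a}. All monoids are commutative and cancellative. We write $H^\times$ for the unit group of a monoid $H$, and call $H$ \textit{reduced} if $H^\times=\{1\}$. An \textit{atom} is a non-unit which is not a product of two non-units. For a domain $D$ we put $D^\bullet=D\setminus\{0\}$. If $D$ is Noetherian, then every non-unit of $D^\bullet$ is a product of atoms.

A homomorphism $\theta\colon H\to B$ is a \textit{transfer homomorphism} if
\begin{itemize}
\item[\textbf{(T1)}] $B=\theta(H)B^\times$ and $\theta^{-1}(B^\times)=H^\times$, and
\item[\textbf{(T2)}] whenever $a\in H$ and $\theta(a)=xy$ with $x,y\in B$, we can write $a=cd$ in $H$ with $\theta(c)\in xB^\times$ and $\theta(d)\in yB^\times$.
\end{itemize}
It is immediate that $a$ is then an atom if and only if $\theta(a)$ is one, and that composites of transfer homomorphisms are transfer homomorphisms. We say that $H$ (or a domain $D$, if $H=D^\bullet$) is \textit{transfer Krull} if it has a transfer homomorphism to a Krull monoid $B$. Replacing $B$ by $B/B^\times$, we may take $B$ to be reduced.

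Of a Krull monoid $B$ we only use that it is \textit{completely integrally closed}: if $x$ lies in the quotient group of $B$ and some $y\in B$ satisfies $yx^n\in B$ for all $n\in\N$, then $x\in B$. The monoid $(\N_0,+)$ is Krull, and so is $R^\bullet$ for a Dedekind domain $R$. If every class of $\Cl(R)$ contains a prime ideal, then listing the classes of the prime factors of $aR$ defines a transfer homomorphism $\boldsymbol\beta\colon R^\bullet\to\mathcal B(\Cl(R))$ (\cite[Theorem 3.4.10]{Ge-HK06a}).

\subsection{Dedekind domains and orders}

Let $R$ be a Dedekind domain with quotient field $K\neq R$. An \textit{order} in $R$ is a subring $\O$ with quotient field $K$ over which $R$ is a finitely generated module. It is Noetherian and one-dimensional, we have $R^\times\cap\O=\O^\times$, and the \textit{conductor} $\f=\{x\in R \mid xR\subseteq\O\}$ is nonzero. From now on, ideals are nonzero and integral, and class groups are written additively. Extension of ideals induces a homomorphism
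\[\pi\colon\Pic(\O)\to\Cl(R).\]
We call a prime ideal of $\O$ or of $R$ \textit{regular} if it does not contain $\f$. The following facts are standard (\cite[Chapter I, \S 12]{Ne99}, \cite[Section 2.10]{Ge-HK06a}).
\begin{itemize}
\item[\textbf{(O1)}] Localization identifies the monoid of invertible ideals of $\O$ with the direct sum of the monoids $\O_\p^\bullet/\O_\p^\times$, taken over the maximal ideals $\p$.
\item[\textbf{(O2)}] A regular prime ideal $\p$ of $\O$ is invertible, $P=\p R$ is the only prime ideal of $R$ above it, and $\O_\p=R_P$.
\item[\textbf{(O3)}] Each class of $\Pic(\O)$ and of $\Cl(R)$ contains a product of regular prime ideals.
\end{itemize}

For an atom $u$ of $\O_\p$, let $X_u$ be the invertible ideal of $\O$ which is generated by $u$ at $\p$ and is trivial at all other prime ideals. By (O1), every invertible ideal of $\O$ is a product of ideals of this form. If $P$ is the only prime ideal above $\p$, then $X_uR=P^{\val_\p(u)}$.

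Let $J=Q_1\cdots Q_k$ be a product of regular prime ideals of $R$. By (O1) and (O2), $J^\circ=\prod_i(Q_i\cap\O)$ is the only invertible ideal of $\O$ which extends to $J$. Denote its class in $\Pic(\O)$ by $\langle J\rangle$. Then $\pi(\langle J\rangle)=[J]$, and
\begin{equation}\label{gen}
\langle J\rangle=0 \quad\Longleftrightarrow\quad J=cR \text{ for some } c\in\O.
\end{equation}
By (O3), $\pi$ is surjective. Hence the following assumption holds in both parts of Theorem \ref{thm}.

\medskip
\begin{center}
\textit{For the rest of the paper, $R/\f$ is finite and each class of $\Cl(R)$\\ contains a regular prime ideal.}
\end{center}
\medskip

The \textit{weight} $\|I\|$ of an ideal $I$ of $R$ is the number of its prime factors, with multiplicity, where principal prime ideals are counted twice. For $a\in R^\bullet$ we put $\|a\|=\|aR\|$. The weight is additive on products, and \textit{every non-unit of $R^\bullet$ has weight at least $2$}.

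The next two lemmas are known (cf.\ \cite[Theorem 2]{Ka20a} and \cite[Lemmas 2.1 and 4.2]{Ra-23}). We include their short proofs.

\begin{lemma}\label{power}
Let $b\in R$. Suppose that, for each prime ideal $\p\supseteq\f$ of $\O$, the element $b$ lies in all or in none of the prime ideals above $\p$. Then $b^n\in\O$ for some $n\in\N$.
\end{lemma}

\begin{proof}
The Chinese Remainder Theorem in $\O$ gives $x\in\O$ such that $x$ and $b$ lie in the same prime ideals $P\supseteq\f$ of $R$. As $R/\f$ is finite, there is $n\in\N$ such that $x^n$ and $b^n$ are both idempotent modulo $\f$. Two idempotents contained in the same prime ideals are equal, so $b^n\in x^n+\f\subseteq\O$.
\end{proof}

\begin{lemma}\label{conda}
If $\O\cdot R^\times=R$, then exactly one prime ideal of $R$ lies over each prime ideal of $\O$, and $\pi$ is injective.
\end{lemma}

\begin{proof}
If $P\neq P'$ are prime ideals of $R$, then an element of $P\setminus P'$ has an associate in $\O$, so $P\cap\O\neq P'\cap\O$. By (O3), a class in the kernel of $\pi$ has the form $\langle J\rangle$ with $J$ principal. Since $J$ has a generator in $\O$, this class is zero by \eqref{gen}.
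\end{proof}

\section{Atoms of transfer Krull orders}

\begin{center}
\textit{In this section, $\theta\colon\O^\bullet\to B$ is a transfer homomorphism\\ to a reduced Krull monoid $B$.}
\end{center}
\medskip

Extend $\theta$ to the quotient groups, and fix a nonzero element $f\in\f$. For $b\in R^\bullet$ and all $n\in\N$ we have $\theta(f)\theta(b)^n=\theta(fb^n)\in B$, whence $\theta(b)\in B$. Thus $\theta$ is a homomorphism $R^\bullet\to B$. Since $B$ is reduced, repeated use of (T2) gives the following.
\begin{itemize}
\item[\textbf{(T)}] If $a\in\O^\bullet$ and $\theta(a)=x_1\cdots x_k$ in $B$, then $a=c_1\cdots c_k$ with $c_i\in\O$ and $\theta(c_i)=x_i$ for all $i$.
\end{itemize}

\begin{proposition}\label{root}
Exactly one prime ideal of $R$ lies over each prime ideal of $\O$. Consequently, every element of $R$ has a power in $\O$.
\end{proposition}

\begin{proof}
Suppose that $P_1,\ldots,P_s$ are the prime ideals above $\p$ and that $s\geq 2$. By (O2), they all contain $\f$. If $[P_i]$ has finite order $n_i$, let $b_i$ generate $P_i^{n_i}$. Otherwise, let $b_i$ generate $P_iQ_i$, where $Q_i$ is a regular prime ideal in the class $-[P_i]$. In both cases, every non-unit of $R$ that divides a power of $b_i$ lies in $P_i$.

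We claim that $\theta(b_i)=1$. Let $k>\|f\|$. By (T), we can write
\[fb_i^k=c_0c_1\cdots c_k \quad\text{with } c_0,\ldots,c_k\in\O \text{ and } \theta(c_1)=\cdots=\theta(c_k)=\theta(b_i).\]
At most $\|f\|$ of these factors lie in a prime ideal of $R$ that does not contain $b_i$. Hence some $c_j$ with $j\geq 1$ divides a power of $b_i$ in $R$. If $c_j\in P_i$, then $c_j\in\p$, so that $c_j$, and with it $b_i$, lies in all of $P_1,\ldots,P_s$. This is not the case. Therefore $c_j$ is a unit, and the claim follows.

By Lemma \ref{power}, some power of $b_1\cdots b_s$ lies in $\O$. It is a non-unit with image $1$, which contradicts (T1). The second assertion now follows from Lemma \ref{power}.
\end{proof}

\begin{lemma}\label{atoms}
\textup{(i)} Every atom of $\O$ is an atom of $R$.

\noindent\textup{(ii)} If $a\in\O^\bullet$ is a product of $k$ non-units of $R$, each of weight at most $3$, then $a$ is a product of $k$ atoms of $\O$.
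\end{lemma}

\begin{proof}
Let $b\in R^\bullet$ be a non-unit and choose $n\in\N$ with $b^n\in\O$. By (T1) we have $\theta(b)\neq 1$. So $\theta$ maps a product of two non-units of $R$ to a product of two non-units of $B$, which proves (i).

If $\theta(b)$ is not an atom, then (T) expresses $b^n$ as a product of $2n$ non-units of $\O$. Each of them has weight at least $2$, so $n\|b\|\geq 4n$. Hence $\theta(b)$ is an atom whenever $\|b\|\leq 3$, and (ii) follows from (T).
\end{proof}

For each prime ideal $P$ of $R$, regular or not, we fix an ideal $\bar P$ as follows:
\[
\bar P=\begin{cases}
R & \text{if $P$ is principal,}\\
P & \text{if $\ord([P])=2$,}\\
\text{a regular prime ideal in the class $-[P]$} & \text{otherwise.}
\end{cases}
\]
Then $P\bar P$ is principal of weight $2$. It is the only such ideal dividing a power of $P\bar P$, because in the third case neither $P^2$ nor $\bar P^2$ is principal.

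\begin{lemma}\label{split}
Let $a\in\O^\bullet$.

\noindent\textup{(i)} If $aR=(P\bar P)^n$ for a prime ideal $P$ and $n\in\N$, then $a$ is a product of $n$ elements of $\O$, each of which generates $P\bar P$.

\noindent\textup{(ii)} Let $P_1,P_2,P_3$ be non-principal prime ideals, not necessarily distinct, whose product is principal. If $aR=P_1\bar P_1P_2\bar P_2P_3\bar P_3$, then $a=cd$ with $c,d\in\O$, $cR=P_1P_2P_3$ and $dR=\bar P_1\bar P_2\bar P_3$.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{atoms}(ii), $a$ is a product of $n$ atoms of $\O$. Their weights are at least $2$ and add up to $2n$. So each of them has weight $2$ and thus generates $P\bar P$.

(ii) In $R$, the element $a$ is a product of two elements of weight $3$. By Lemma \ref{atoms}, $a=cd$ with $c,d\in\O$ that are atoms of $R$. Distribute the six prime factors of $aR$ between $cR$ and $dR$. If one of the two atoms received both members of a pair $P_i,\bar P_i$, it would generate $P_i\bar P_i$. The other would then generate the product of the two remaining pairs and would not be an atom. Hence each receives one member of each pair.

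After interchanging $c$ and $d$ and renumbering if necessary, $cR$ is $P_1P_2P_3$ or $P_1P_2\bar P_3$. In the second case $[P_3]=[\bar P_3]=-[P_3]$, so $\bar P_3=P_3$ by definition. Thus $cR=P_1P_2P_3$ in both cases.
\end{proof}

\section{Picard groups and localizations of transfer Krull orders}

We will twice use the following remark. If $|\Cl(R)|\geq 3$ and $g\in\Cl(R)$ is nonzero, then
\begin{equation}\label{triple}
g+[Q_2]+[Q_3]=0 \quad\text{for some non-principal regular prime ideals } Q_2,Q_3.
\end{equation}
Indeed, it suffices to choose $[Q_2]\notin\{0,-g\}$ and $[Q_3]=-g-[Q_2]$.

\begin{proposition}\label{pic}
Let $\O$ be transfer Krull. If $|\Cl(R)|\neq 2$, or if each class of $\Pic(\O)$ contains a regular prime ideal, then $\pi$ is injective.
\end{proposition}

\begin{proof}
Let $Q$ be a regular prime ideal of $R$. By Proposition \ref{root}, some power of $Q\bar Q$ has a generator in $\O$, and by Lemma \ref{split}(i), so does $Q\bar Q$. In view of \eqref{gen},
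\begin{equation}\label{two}
\langle Q\rangle+\langle\bar Q\rangle=0, \quad\text{and in particular } \langle Q\rangle=0 \text{ if $Q$ is principal.}
\end{equation}
This proves the assertion if each class of $\Pic(\O)$ contains a regular prime ideal.

Now let $|\Cl(R)|\neq 2$. If $Q_1,Q_2,Q_3$ are non-principal regular prime ideals with principal product, then each $Q_i\bar Q_i$ has a generator in $\O$. Applying Lemma \ref{split}(ii) to the product of these generators, we obtain
\begin{equation}\label{three}
\langle Q_1\rangle+\langle Q_2\rangle+\langle Q_3\rangle=0.
\end{equation}
It follows that $\langle Q\rangle$ depends only on $[Q]$: for $[Q]=0$ this is \eqref{two}, and otherwise it follows from \eqref{triple} and \eqref{three}. We can therefore define
\[\sigma\colon\Cl(R)\to\Pic(\O),\qquad \sigma([Q])=\langle Q\rangle.\]
By \eqref{two}, we have $\sigma(0)=0$ and $\sigma(-g)=-\sigma(g)$. This gives $\sigma(g+h)=\sigma(g)+\sigma(h)$ if one of $g,h,g+h$ is zero, and \eqref{three}, applied to the classes $g,h,-g-h$, gives it in the remaining case. The homomorphism $\sigma\circ\pi$ fixes the classes $\langle Q\rangle$, which generate $\Pic(\O)$ by (O3). Hence $\pi$ is injective.
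\end{proof}

\begin{proposition}\label{value}
Let $\O$ be transfer Krull and let $\pi$ be injective. Let $P$ be a prime ideal of $R$, let $\p=P\cap\O$, and let $u$ be an atom of $\O_\p$. Then $\val_\p(u)\leq 2$, and $\val_\p(u)=1$ unless $|\Cl(R)|=\ord([P])=2$.
\end{proposition}

\begin{proof}
By Proposition \ref{root}, $P$ is the only prime ideal above $\p$. Put $m=\val_\p(u)\geq 1$. By (O2), we may assume that $P\supseteq\f$.

Let $J$ be a product of regular prime ideals such that $P^mJ$ is principal. As $\pi$ is injective, $X_uJ^\circ=a\O$ for some $a\in\O$. Then $aR=P^mJ$ and $a\O_\p=u\O_\p$. Since $u$ is an atom,
\begin{equation}\label{one}
\text{in any decomposition of $a$ as a product in $\O$, exactly one factor lies in $P$.}
\end{equation}

If $\ord([P])\neq 2$, take $J=\bar P^m$. By Lemma \ref{split}(i), $a$ is a product of $m$ elements of $\O\cap P$, so $m=1$.

If $\ord([P])=2$, take $J=Q^m$, where $Q$ is a regular prime ideal in the class $[P]$, and factor $a$ into atoms of $\O$. By \eqref{one}, one of them lies in $P^m$. It is an atom of $R$ by Lemma \ref{atoms}(i), and $P^2$ is principal, so $m\leq 2$. If $m=2$ and $|\Cl(R)|\geq 3$, choose $Q_2,Q_3$ as in \eqref{triple} for $g=[P]$ and take $J=Q_2\bar Q_2Q_3\bar Q_3$ instead. Since $\bar P=P$, Lemma \ref{split}(ii) writes the corresponding element $a$ as a product of two elements of $\O\cap P$, contrary to \eqref{one}.
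\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\O$ be transfer Krull. In both parts of the theorem, $\pi$ is injective by Proposition \ref{pic}. Proposition \ref{value} then gives (b) in part (1) and (b$'$) in part (2).

To prove (a), let $P$ be a prime ideal of $R$ and $\p=P\cap\O$. The atoms and units of $\O_\p$ generate $K^\times$, so the values of the atoms generate $\mathbb Z$. These values lie in $\{1,2\}$. Hence some atom $u$ has value $1$, and $P=X_uR$. Thus, for every $b\in R^\bullet$, we have $bR=IR$ with an invertible ideal $I$ of $\O$. Since $\pi$ is injective, $I$ is principal, and so $b\in\O\cdot R^\times$.

Conversely, assume (a). By Lemma \ref{conda}, $\val_\p$ is defined for all $\p$ and $\pi$ is injective. Let $a\in\O^\bullet$ and write $a\O=X_1\cdots X_k$, where each $X_i$ is of the form $X_u$. A subproduct whose extension to $R$ is principal is itself principal, and its generator divides $a$ in $\O$.

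(1) Assume (b). Then $X_1R,\ldots,X_kR$ are the prime factors of $aR$. So if $a=bc$ in $R$, some subproduct of $X_1\cdots X_k$ extends to $bR$. We obtain $a=b'c'$ in $\O$ with $b'R=bR$ and hence $c'R=cR$. This is (T2) for the inclusion $\O^\bullet\hookrightarrow R^\bullet$, and (T1) follows from (a) and $R^\times\cap\O=\O^\times$. Therefore the inclusion is a transfer homomorphism and $\O$ is transfer Krull. Composing with $\boldsymbol\beta$ gives a transfer homomorphism to $\mathcal B(\Cl(R))$.

(2) Assume (b$'$) and $|\Cl(R)|=2$. Then each $X_iR$ has weight $1$ or $2$, and an ideal of $R$ is principal if and only if its weight is even. If $a$ is a non-unit, some subproduct of $X_1\cdots X_k$ extends to an ideal of weight $2$, so $a$ has a divisor of weight $2$ in $\O$. Hence all atoms of $\O$ have weight $2$, and every factorization of $a$ has length $\|a\|/2$. It follows that $a\mapsto\|a\|/2$ is a transfer homomorphism $\O^\bullet\to(\N_0,+)$.
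\end{proof}

\noindent\textbf{Remark.} The hypothesis on $\Pic(\O)$ in part (2) is needed only to deduce the injectivity of $\pi$ from \eqref{two}. Whether it can be replaced by the corresponding hypothesis on $\Cl(R)$ is left open in \cite{Ra-24}, and the argument above does not decide this.

\end{document}
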